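\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\PP}{\mathrm{P}}
\newcommand{\tB}{\mathtt{B}}
\newcommand{\tL}{\mathtt{L}}
\newcommand{\tU}{\mathtt{U}}

\title{A Short Proof that the Two-Dimensional\\ Majority Rule is P-Complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montealegre and R\'ios-Wilson recently showed that predicting the
synchronous majority rule on the two-dimensional torus is
$\PP$-complete under logspace many-one reductions, answering a question
of Moore. Their reduction assembles six elementary gadgets into
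$153\times153$ blocks, each of which must behave correctly over $298$
updates. We give a proof of the same theorem that can be checked by
hand and involves no simulation.

We view the rule as a process on two stacked copies of the lattice. For
our configurations this process only deletes vertices, and one local
equation certifies all the deletion times. The circuit is drawn with
straight wires and a single gate of $24$ cells. Two wires cross by being
drawn on top of each other, and the same intersection provides fan-out
and disjunction. The corollaries on eventual activation and on symmetric
signed rules follow as well.
\end{abstract}

\section{Introduction}

Where does a planar majority rule find the room to cross two wires?
Under this rule, every cell of the square lattice holds a sign and
repeatedly replaces it by the most frequent sign among itself and its
four neighbors. Moore~\cite{moore} proved that the analogous dynamics in
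three or more dimensions evaluates monotone circuits, so that predicting
it is $\PP$-complete. In two dimensions there seemed to be no way of
leading one wire past another, and he conjectured that prediction can be
efficiently parallelized.

Montealegre and R\'ios-Wilson~\cite{mrw} proved that the two-dimensional
problem is $\PP$-complete too. In their construction every wire
eventually fires, and a Boolean value is a difference of two steps in
the firing time. They exhibit a wire, a turn, a crossover, a duplicator,
an AND gate and an OR gate, and display the evolution of each on all
inputs. These pieces are then routed and synchronized inside square
blocks of side $153$ and delay $298$. In practice, checking the blocks
means running the automaton.

We keep their idea of encoding values by time and replace the rest of
the construction. The room for a crossing comes from the vote that a
cell casts for itself: because of this vote, the rule is a projection of
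majority dynamics on a slab with two layers. A solid line of positive
cells occupies both layers, whereas a checkerboard strip occupies only
one. The line can therefore erode through the strip along the other
layer, at full speed and without destroying it.

\subsection{Prediction problems}

Let $V_n=(\mathbb Z/n\mathbb Z)^2$ with $n\ge3$, and write $u\sim v$ for
nearest neighbors. The majority map acts on configurations
$\sigma\in\{-1,+1\}^{V_n}$ by
\[
 F(\sigma)_v=\operatorname{sgn}\Bigl(\sigma_v+\sum_{u\sim v}\sigma_u\Bigr).
\]
In both problems below, the input lists all $n^2$ entries of $\sigma$.

\begin{quote}
\textsc{Majority Prediction}\\
\textbf{Input:} A configuration $\sigma$, a cell $v$, and an integer
$T\ge0$ in binary.\\
\textbf{Question:} Does $F^T(\sigma)_v=+1$ hold?

\medskip
\textsc{Majority Stability}\\
\textbf{Input:} A configuration $\sigma$ and a cell $v$.\\
\textbf{Question:} Does $F^t(\sigma)_v=+1$ hold for some $t\ge0$?
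\end{quote}

\subsection{Our results}

Our contribution is a new proof of the main theorem of~\cite{mrw}.
Completeness always refers to logspace many-one reductions.

\begin{theorem}\label{thm:main}
\textsc{Majority Prediction} is $\PP$-complete.
\end{theorem}

The only external result we use is the $\PP$-completeness of monotone
circuit evaluation. We label every initially active vertex of the slab
with a number that specifies when it disappears, and compare each label
with those of its neighbors. This determines the whole trajectory, so
interference between gadgets and backward signals need no separate
treatment. There are no turns, duplicators, phase converters or
synchronized blocks.

A small addition to the layout gives the second result of~\cite{mrw}.

\begin{corollary}\label{cor:stability}
\textsc{Majority Stability} is $\PP$-complete.
\end{corollary}

Their result on signed rules is recovered in Section~\ref{sec:signed}.

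\subsection{Related work}

\paragraph{Dynamical properties.}
Symmetric threshold networks end in cycles of length at most
two~\cite{go}, and an energy function bounds their
transients~\cite{gfp}. We repeat that argument to prove membership in
$\PP$. Splitting a synchronous dynamics on a bipartite lattice according
to the parity of space and time is a familiar device; see, for
instance,~\cite[Section~4.4]{cns}. Our slab is the standard bipartite
double cover of the lattice with a loop at each cell. Majority dynamics
on slabs, with random asynchronous updates, was studied by Damron,
Kogan, Newman and Sidoravicius~\cite{dkns}.

\paragraph{Computational complexity.}
Before~\cite{mrw}, hardness was known for majority on general planar
graphs~\cite{gm} and for several signed rules on the grid~\cite{gmpt}.
Repeatedly deleting vertices of degree less than three, as our
configurations do, was shown to be $\PP$-complete on general graphs by
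Anderson and Mayr~\cite{am}.

The closest work is~\cite{mrw}. Besides the temporal encoding, it
already uses checkerboard strips of width two, there as supports on both
sides of a channel. Its elementary AND gadget, like our intersection,
lets one input pass and combines it with the other. The idea of an
eroding clock in Section~\ref{sec:stability} also comes from that paper.
Our triangular arrangement of gates is a variant of the usual
row-and-column drawing of a circuit, which it uses as well.

\section{The gadgets}\label{sec:gadgets}

We first pass to two layers and state the local equation. We then verify
it for wires, for their intersection, and for the gate. Throughout, $n$
is even, and a cell is written $(x,y)$, with $x$ increasing eastward and
$y$ southward.

\subsection{Two layers}

The \emph{slab} has vertex set $V_n\times\{0,1\}$. Layer $0$ is the
\emph{lower} layer and layer $1$ the \emph{upper} layer. A vertex
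$(x,y,z)$ has five neighbors: four in its own layer, and its \emph{mate}
$(x,y,1-z)$. Given a set $S$ of vertices, put $S_0=S$ and let $S_{t+1}$
be the set of all vertices with at least three neighbors in $S_t$. The
vertices of $S_t$ are \emph{active} at time $t$.

\begin{lemma}\label{lem:slab}
Let $\sigma_t$ be the configuration in which $(x,y)$ has state $+1$
exactly when
\[
 \bigl(x,\;y,\;(x+y+t)\bmod2\bigr)\in S_t .
\]
Then $\sigma_t=F^t(\sigma_0)$ for all $t\ge0$.
\end{lemma}

\begin{proof}
The state of $(x,y)$ in $\sigma_{t+1}$ is read at the vertex $(x,y,z)$
with $z\equiv x+y+t+1\pmod 2$. The five neighbors of this vertex are
precisely those at which $\sigma_t$ reads the states of $(x,y)$ and of
the four adjacent cells. Hence $\sigma_{t+1}=F(\sigma_t)$.
\end{proof}

We draw $S$ by giving each cell a \emph{type}. The type is $\tB$ if $S$
contains both vertices over the cell, $\tL$ if it contains only the
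lower one, $\tU$ if it contains only the upper one, and \emph{empty}
otherwise. In $\sigma_0$, regions of type $\tB$ are positive, empty
regions are negative, and $\tL$ and $\tU$ are the two checkerboards.

Call $S$ \emph{closed} if every vertex outside $S$ has at most two
neighbors in $S$. The \emph{degree} of a vertex is its number of
neighbors in $S$.

\subsection{Delays}

Our sets $S$ lie over the square $0\le x,y\le n-3$, so coordinates can
be treated as integers. A \emph{labeling} gives each $v\in S$ a
\emph{delay} $\lambda(v)\in\{0,1,2,\dots\}\cup\{\infty\}$. Every
neighbor $u\in S$ of $v$ makes an \emph{offer} to $v$, equal to
\[
\begin{cases}
 \lambda(u)   &\text{if $u$ is west or north of $v$},\\
 \lambda(u)+1 &\text{if $u$ is the mate of $v$},\\
 \lambda(u)+2 &\text{if $u$ is east or south of $v$}.
\end{cases}
\]

\begin{definition}
A labeling is \emph{consistent} at $v\in S$ if $\lambda(v)$ is the third
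largest offer to $v$; that is, at least three offers are
$\ge\lambda(v)$ and at most two are $>\lambda(v)$. We also call it
consistent at a \emph{source}, meaning a vertex over $(0,0)$ of degree
two and delay $0$.
\end{definition}

Most of our vertices have degree three. For them, consistency says that
the delay is the smallest offer.

\begin{lemma}\label{lem:delay}
If $S$ is closed and $\lambda$ is consistent at every vertex of $S$,
then for all $t\ge0$,
\[
 S_t=\{(x,y,z)\in S:\ t\le x+y+\lambda(x,y,z)\}.
\]
\end{lemma}

\begin{proof}
The formula holds for $t=0$. Assume it for $t$. As $S_t\subseteq S$,
neither a source nor a vertex outside $S$ is active at time $t+1$. Let
$v=(x,y,z)$ be any other vertex. A neighbor that offers $p$ to $v$ is
active at time $t$ if and only if $t+1\le x+y+p$. Thus at least three
neighbors are active if and only if $t+1\le x+y+\lambda(v)$.
\end{proof}

It therefore suffices to find consistent labelings. The simplest example
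is an \emph{anchor}: a rectangle of type $\tB$, with both sides at least
two, whose vertices all have delay $\infty$. Each of these vertices
receives at least three infinite offers, so the labeling is consistent
there whatever surrounds it. The other pieces appear in
Figure~\ref{fig:gadgets}.

\begin{figure}[ht]
\centering
\begin{minipage}{0.8\linewidth}
\begin{verbatim}
 . L L .                               0 1 2 3 4 5 6 7
 . B B .      . . L L . .        -1    L L . . L L . .
 . U U .      . . L L . .         0    B B U U B B B B
 . U U .      B B B B B B         1    U U U U . . . .
 . B B .      . . L L . .         2    U U U U . . . .
 . L L .      . . L L . .         3    B B B B . . . .
 . L L .                          4    B B B B . . . .

 (a) bump     (b) crossing             (c) gate
\end{verbatim}
\end{minipage}
\caption{The gadgets; dots are empty cells. In (c), two vertical wires
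arrive from the north, and a row starts at $(4,0)$ and continues east.}
\label{fig:gadgets}
\end{figure}

\subsection{Wires}

\paragraph{Horizontal wires.}
A \emph{row} is a horizontal line of cells of type $\tB$ whose east end
abuts an anchor. The cells immediately north and south of it must be
empty or of type $\tL$. A cell of the row, other than its first
(westmost) cell, is \emph{plain} if the cells north and south of it are
both empty. We say that the row \emph{carries} the integer $r$ if
\begin{itemize}
\item[(R1)] all its upper vertices have delay $r$;
\item[(R2)] all its lower vertices have delay at least $r-1$;
\item[(R3)] the lower vertex of each plain cell has delay
$\min(\rho,r+1)$, where $\rho$ is the delay of its west neighbor.
\end{itemize}

\begin{lemma}\label{lem:row}
On a row carrying $r$, the labeling is consistent at every upper vertex
after the first, and at the lower vertex of every plain cell.
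\end{lemma}

\begin{proof}
Each of these vertices has exactly three neighbors in $S$: west, mate
and east. For an upper vertex their offers are $r$, at least $r$, and at
least $r+2$. For a lower vertex they are $\rho$, $r+1$, and at least
$r+1$. In both cases the delay is the smallest offer.
\end{proof}

\paragraph{Vertical wires.}
For $0\le h\le3$, a \emph{segment with $h$ bumps} is a strip two cells
wide and twenty cells tall. In each of its two columns of cells the
types, from north to south, spell
\[
 \tL\tL\,(\tB\tU\tU\tB\tL\tL)^{h}\,(\tL\tL\tL\tL\tL\tL)^{3-h}.
\]
The cells on either side of the strip are empty. The two cells just
north of it and the two just south of it have type $\tB$; their lower
vertices are the \emph{entrance} and the \emph{exit}, respectively.

In the slab, a segment is a ladder joining its entrance to its exit. A
\emph{rung} is a pair of vertices with the same $y$ and $z$. Each rung
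is followed either by the rung south of it or, at a letter $\tB$, by the
rung in the other layer. At a bump the ladder climbs to the upper layer
and comes back down. Suppose that both entrance vertices have delay $c$.
We give both vertices of each rung the delay $c$ plus the number of
layer changes made in reaching that rung. The first rung then has delay
$c$, and the last has delay $c+2h$.

\begin{lemma}\label{lem:segment}
This labeling is consistent on the segment whenever both exit vertices
have delay at least $c+2h$.
\end{lemma}

\begin{proof}
Each vertex $v$ of the segment has degree three. Its neighbor in the
preceding rung, or in the entrance, offers exactly $\lambda(v)$. Its
other two neighbors have delay at least $\lambda(v)$, so they offer at
least that much.
\end{proof}

\subsection{Temporal crossover}

A \emph{crossing} consists of two adjacent cells of a row, with a plain
cell on either side, at which one segment ends and another begins
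(Figure~\ref{fig:gadgets}(b)). The segment on the north side may be
absent. In that case the crossing starts a new vertical wire.

\begin{lemma}\label{lem:cross}
Suppose that the row carries $r$ and that the last rung of the northern
segment has delay $c$; put $c=-\infty$ if that segment is absent. Give
the two lower vertices of the crossing, and hence the first rung of the
southern segment, the delay
\[
 c'=\max(c,\,r+1).
\]
Then the labeling is consistent at both lower vertices of the crossing.
\end{lemma}

\begin{proof}
Let $v$ be one of them. The offer from the north, if there is one, is
$c$. The mate offers $r+1$. The offer from the west is either $c'$ or,
by (R3), at most $r+1$. So only the offers from the east and south can
exceed $c'$. On the other hand, three neighbors offer at least $c'$: the
other lower vertex of the crossing, the south neighbor, and one of the
north neighbor and the mate.
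\end{proof}

The row carries the same $r$ on both sides of a crossing, so any number
of vertical wires can read it. A vertical wire that is late enough keeps
its own delay, and the two signals cross. Otherwise it takes its delay
from the row. True values will be the \emph{larger} delays, so this
maximum also serves as a disjunction.

\subsection{AND gate}

The gate computes a minimum. We use the coordinates of
Figure~\ref{fig:gadgets}(c); the cells west and south of the picture are
empty. The rectangle $[0,3]\times[3,4]$ is an anchor. The twelve upper
vertices over $[0,3]\times[0,2]$ form the \emph{plate}.

\begin{lemma}\label{lem:gate}
Suppose that the last rungs of the west and east incoming segments have
delays $a$ and $b$, where $|a-b|\le2$. Give delay $a$ to the lower
vertices over $(0,0)$ and $(1,0)$, delay $b$ to the lower vertices over
$(4,0)$ and $(5,0)$, and delay $a+1$ to the plate. Let the outgoing row
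carry
\[
 r=\min(a,b)+1.
\]
Then the labeling is consistent at these four lower vertices, on the
plate, and at the first upper vertex $(4,0,1)$ of the row.
\end{lemma}

\begin{proof}
Both $a$ and $b$ lie in $[r-1,r+1]$. In particular, the delay $b$
respects (R2), and (R3) gives $\lambda(6,0,0)=b$. The offers to the five
vertices outside the plate are as follows.
\[
\begin{array}{c|ccccc|c}
\text{vertex}&\text{west}&\text{north}&\text{mate}&\text{east}&
\text{south}&\text{third largest}\\ \hline
(0,0,0)& -   & a & a+2 & a+2 & - & a\\
(1,0,0)& a   & a & a+2 & -   & - & a\\
(4,0,0)& -   & b & r+1 & b+2 & - & b\\
(5,0,0)& b   & b & r+1 & b+2 & - & b\\
(4,0,1)& a+1 & - & b+1 & r+2 & - & r
\end{array}
\]
Every plate vertex has degree at least three. Any offer it receives from
the west, the north or its mate equals $a+1$. An offer from the east or
south is $a+3$, $\infty$ or $r+2$, and so is at least $a+1$. The third
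largest offer is therefore $a+1$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

We begin with membership in $\PP$, by the energy argument
of~\cite{go,gfp}. Write $\sigma_t=F^t(\sigma)$, and let $M$ be the
adjacency matrix of the torus plus the identity. The integer
\[
 E_t=\langle\sigma_{t+1},M\sigma_t\rangle=\sum_v|(M\sigma_t)_v|
\]
lies between $n^2$ and $5n^2$. Since $M$ is symmetric,
$E_{t+1}-E_t=\langle\sigma_{t+2}-\sigma_t,M\sigma_{t+1}\rangle$. A cell
contributes at least $2$ to this product if $\sigma_{t+2}$ and
$\sigma_t$ differ there, and $0$ otherwise. Hence
$\sigma_{t+2}=\sigma_t$ for some $t\le2n^2$, and then for all later $t$.
Both problems are thus decided by simulating at most $2n^2+1$ updates
and, for large $T$, reading the parity of $T$.

\subsection{Circuit value problems}

A \emph{monotone circuit} is a list of gates $g_1,\dots,g_m$, each of
which is a Boolean constant, or the conjunction or disjunction of two
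earlier gates. Let $\beta_k\in\{0,1\}$ be the value of $g_k$.

\begin{theorem}[Goldschlager~\cite{goldschlager}]\label{thm:mcvp}
Deciding whether $\beta_m=1$ in a given monotone circuit is
$\PP$-complete.
\end{theorem}

Put $\beta_0=1$. All gates can then be written in the single form
\begin{equation}\label{eq:normal}
 \beta_k=\Bigl(\bigvee_{i\in I_k}\beta_i\Bigr)\wedge
         \Bigl(\bigvee_{i\in J_k}\beta_i\Bigr),
 \qquad I_k,J_k\subseteq\{0,\dots,k-1\}.
\end{equation}
For $g_i\wedge g_j$, take $I_k=\{i\}$ and $J_k=\{j\}$. For
$g_i\vee g_j$, the constant $1$ and the constant $0$, take both sets
equal to $\{i,j\}$, $\{0\}$ and $\emptyset$, respectively.

\subsection{The reduction scheme}

Let $n=60m$. The set $S$ consists of the following parts, and all other
cells are empty; see Figure~\ref{fig:layout}. We write $[i\in I]$ for
$1$ if $i\in I$ and $0$ otherwise.

\begin{itemize}
\item The \emph{wall} is the anchor $[8m+8,\,8m+9]\times[0,\,21m]$.
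\item \emph{Row $0$} runs from $(0,0)$ to $(8m+7,\,0)$.
\item For $1\le k\le m$, \emph{gate $k$} is the pattern of
Figure~\ref{fig:gadgets}(c) translated by $(8k,21k)$. Its outgoing row,
\emph{row $k$}, runs from $(8k+4,\,21k)$ to $(8m+7,\,21k)$.
\item Two vertical wires run from row $0$ to gate $k$. The wire for the
set $I=I_k$ occupies $x\in\{8k,8k+1\}$, and the wire for $I=J_k$
occupies $x\in\{8k+4,8k+5\}$. For each of them, put
\[
 q_i=2(k-1-i)+[i\in I]\quad(0\le i<k),\qquad q_k=0.
\]
For $0\le i<k$, the part of the wire with $21i<y<21(i+1)$ is a segment
with $q_i-q_{i+1}\in\{0,1,2,3\}$ bumps.
\end{itemize}

Each wire leading to gate $k$ forms a crossing with each of the rows
$0,\dots,k-1$, and has $q_i$ bumps south of row $i$. Every cell of a row
is plain or belongs to a crossing, except for the first cell of row $0$
and the first two cells of the other rows.

\begin{figure}[ht]
\centering
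\begin{tikzpicture}[x=2.6mm,y=-0.7mm]
\foreach \k in {1,2,3}{
  \draw[line width=4pt,black!30] (8*\k+0.5,0)--(8*\k+0.5,21*\k);
  \draw[line width=4pt,black!30] (8*\k+4.5,0)--(8*\k+4.5,21*\k);
  \node[above] at (8*\k+0.5,0) {$I_{\k}$};
  \node[above] at (8*\k+4.5,0) {$J_{\k}$};
}
\draw[thick] (0,0)--(32,0);
\foreach \k in {1,2,3}{
  \draw[thick] (8*\k,21*\k)--(32,21*\k);
  \fill (8*\k,21*\k) rectangle (8*\k+3,21*\k+4);
  \node[left] at (8*\k,21*\k+2) {gate $\k$};
}
\foreach \k in {0,1,2,3}{\node[right] at (33,21*\k) {row $\k$};}
\draw[line width=4pt] (32.2,-0.3)--(32.2,63.3);
\node[left] at (0,0) {sources};
\end{tikzpicture}
\caption{The layout for $m=3$, not to scale. The circuit determines only
the numbers of bumps on the gray segments.}
\label{fig:layout}
\end{figure}

\begin{lemma}\label{lem:closed}
The set $S$ is closed.
\end{lemma}

\begin{proof}
The cells $(2j,y)$ and $(2j+1,y)$ always have the same type, and every
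maximal vertical run of empty cells has length at least two. So every
empty cell lies in an empty $2\times2$ square, and each vertex over it
has at least three neighbors outside $S$.

Now consider the missing vertex over a cell of type $\tL$ or $\tU$. Its
neighbors in $S$, apart from its mate, lie over adjacent nonempty cells
of a different type. There is at most one such cell. In a segment, this
is because every run of $\tL$'s or $\tU$'s has length at least two. For
the ten cells of type $\tU$ in a gate, it can be read from
Figure~\ref{fig:gadgets}(c).
\end{proof}

\subsection{Evaluating the circuit}

\begin{lemma}\label{lem:eval}
The set $S$ has a labeling, consistent at every vertex, in which row $k$
carries
\[
 r_k=4k-2+2\beta_k\qquad(0\le k\le m).
\]
\end{lemma}

\begin{proof}
Give delay $\infty$ to the anchors and delay $r_k$ to the upper vertices
of row $k$. Note that $r_0=0$. Give delay $0$ to $(0,0,0)$ as well, so
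that both vertices over $(0,0)$ are sources.

Consider a vertical wire leading to gate $k$, with set $I$. Label it
from north to south as in Lemmas~\ref{lem:segment} and~\ref{lem:cross}.
Its delay $c_i$ at the crossing with row $i$ satisfies
\[
 c_0=r_0+1,\qquad
 c_i=\max\bigl(c_{i-1}+2(q_{i-1}-q_i),\;r_i+1\bigr)\quad(0<i<k).
\]
Thus $c_i+2q_i$ is the running maximum of the numbers $r_i+1+2q_i$, and
the last rung before the gate has delay
\begin{align*}
 c_{k-1}+2q_{k-1}
 &=\max_{0\le i<k}\,(r_i+1+2q_i)\\
 &=4k-5+2\max_{0\le i<k}\bigl(\beta_i+[i\in I]\bigr)
 \;=\;4k-3+2\bigvee_{i\in I}\beta_i .
\end{align*}
The last equality holds because the maximum is at least $\beta_0=1$, and
equals $2$ exactly when $\beta_i=1$ for some $i\in I$.

The two delays $a,b$ arriving at gate $k$ therefore differ by at most
$2$, and \eqref{eq:normal} gives $\min(a,b)+1=4k-2+2\beta_k=r_k$. Label
the gate as in Lemma~\ref{lem:gate}.

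Only the lower vertices of plain cells remain. Label them from west to
east by (R3). The previously labeled lower vertices of row $k$ have
delay at least $r_k-1$, and (R3) preserves this bound. Hence row $k$
carries $r_k$. Every vertex of $S$ is a source, lies in an anchor, or is
covered by one of Lemmas~\ref{lem:row}--\ref{lem:gate}, so the labeling
is consistent everywhere.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given a monotone circuit, output the configuration $\sigma_0$ associated
with $S$ by Lemma~\ref{lem:slab}, together with
\[
 v=(8m+7,\,21m),\qquad T=33m+6.
\]
Here $v$ is the last cell of row $m$. Its coordinates sum to $29m+7$,
and $29m+7+T$ is odd. By Lemma~\ref{lem:slab}, $F^T(\sigma_0)_v=+1$ if
and only if the upper vertex over $v$ is active at time $T$. By
Lemmas~\ref{lem:delay}, \ref{lem:closed} and~\ref{lem:eval}, this
happens if and only if
\[
 33m+6\le 29m+7+r_m=33m+5+2\beta_m,
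\]
that is, if and only if $\beta_m=1$.

The state of $(x,y)$ in $\sigma_0$ is found by dividing $x$ by $8$ and
$y$ by $21$, comparing integers of $O(\log m)$ bits, making at most two
membership tests in a set $I_k$ or $J_k$, and reading the parity of
$x+y$. Looping over the $n^2$ cells thus takes logarithmic space.
Hardness follows from Theorem~\ref{thm:mcvp}, and membership was shown
above.
\end{proof}

\section{Extensions}

\subsection{Stability}\label{sec:stability}

As in~\cite{mrw}, we compare the output with a clock. Here the
comparison is made by a single cell. We argue directly on the torus,
where a $2\times2$ square of equal states never changes.

\begin{proof}[Proof of Corollary~\ref{cor:stability}]
Take $\sigma_0$, $v$ and $T$ as above, and move the origin to $v$. Put
in state $+1$ the cells $(0,2)$ and $(0,3)$, and all cells of
$[1,T+2]\times[-1,3]$ outside the \emph{channel} $[1,T]\times\{1\}$.
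There is room for this because $n=60m$. The new target is $w=(0,1)$. The
target and the channel start in state $-1$.

Each cell just set to $+1$ lies in a positive $2\times2$ square. Each
other formerly empty cell, apart from $w$ and the channel, still lies in
a negative one. All these cells are constant, and so is the wall. The
remaining nonempty cells of the original layout are adjacent neither to
the channel nor to a cell whose state was altered. They evolve as before
for as long as $w$ is negative.

A channel cell has permanently positive neighbors to the north and
south. It therefore becomes positive, and stays so, one step after it
first has a positive horizontal neighbor. While $w$ is negative the
channel fills from the east, and $(1,1)$ is positive exactly at the
times $t\ge T$.

The west neighbor of $w$ is always negative and its south neighbor is
always positive. Hence $w$ first becomes positive one step after $v$ and
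$(1,1)$ are positive together. If $\beta_m=1$, they are so at time $T$.
If $\beta_m=0$, then $v$ is negative at time $T$. It is also negative at
all later times, since both vertices over it have delay at most $r_m+1$,
and $29m+7+r_m+1=T$. So $w$ ever becomes positive if and only if
$\beta_m=1$. The modification is computable in logarithmic space, and
membership in $\PP$ was shown in Section~\ref{sec:proof}.
\end{proof}

\subsection{Symmetric signed majority}\label{sec:signed}

Our torus has even side, so the change of variables
of~\cite{gmpt,mrw} applies to it. Let $G$ be the rule that multiplies
the votes of the cell itself, of its horizontal neighbors and of its
vertical neighbors by fixed signs $s_0$, $s_1$ and $s_2$. Put
$\varepsilon_{(x,y)}=(s_0s_1)^x(s_0s_2)^y$. With products taken cell by
cell, $G(\varepsilon\sigma)=s_0\,\varepsilon F(\sigma)$. Since
$F(-\sigma)=-F(\sigma)$, the configuration
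$\sigma'=(s_0^T\varepsilon_v)\,\varepsilon\sigma_0$ satisfies
$G^T(\sigma')_v=F^T(\sigma_0)_v$. The energy argument also holds for the
signed symmetric matrix of $G$. Prediction is therefore $\PP$-complete
for each of these eight rules.

\section{Discussion}

On the configurations used here, the majority rule evaluates a system of
equations in maxima, minima and additions of constants. Crossings supply
the maxima, gates the minima, and bumps the constants. Whether a
vertical wire reads a row or passes it is decided by the position of one
bump, which is why one drawing serves for all circuits of a given size.

The proof depends on the edge between a vertex and its mate, that is, on
the vote of a cell for itself. That edge disappears when ties are broken
in favor of a fixed state, and the two-layer description also requires
synchronous updates. The argument therefore does not settle the
conjectures of~\cite{mrw} on biased and sequential majority.

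\end{document}
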